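\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\title{\bf A Short Proof of the Linear Width Lower Bound \\
for Promise Constraint Satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\PCSP}{\operatorname{PCSP}}
\newcommand{\graph}{\mathscr{G}}
\newcommand{\strat}{\mathscr{H}}

\begin{document}

\maketitle

\begin{abstract}
Atserias and Dalmau found a structural condition that is met by every
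Promise Constraint Satisfaction Problem (PCSP) of sublinear width.
They deduced that such problems have weak near unanimity polymorphisms
of all arities from three on, and that approximate graph coloring
needs linear width. We give a self-contained proof of their theorem,
at full strength, in three short lemmas. The simplification comes from
taking a subinstance to be a set of variables, with all constraints
projected onto it, instead of a set of constraints. Obstructions can
then be dismantled one variable at a time. There are no boundary sets
to classify and count, and the combinatorial part of the proof comes
down to the inequality~$8/7 < 7/6$, whatever the arity. With half a
page more, the argument also gives the extension to aperiodic
templates due to Ciardo and \v{Z}ivn\'y.
\end{abstract}

\section{Introduction} \label{sec:intro}

A constraint satisfaction problem (CSP) asks whether a given
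relational structure~$\bI$ has a homomorphism to a fixed
structure~$\bS$~\cite{FV98}. Its promise version~\cite{BG18,BBKO} has
two fixed structures with~$\bS \to \bT$, and only asks to tell the
instances that map to~$\bS$ from those that do not map to~$\bT$. This
problem is denoted by~$\PCSP(\bS,\bT)$. The best known example is
approximate graph coloring, in which~$\bS$ and~$\bT$ are cliques.

One way to attack such a problem is to look for a coherent family of
partial solutions on sets of at most~$k$ variables. The least~$k$ for
which this test is conclusive, as a function of the number of
variables, is the \emph{width} of the problem. The CSPs of bounded
width were characterized by Barto and Kozik~\cite{BK14}. For PCSPs,
Atserias and Dalmau~\cite{AD22} proved the following.

\begin{quote}
\textbf{Main Theorem}: If~$\PCSP(\bS,\bT)$ has sublinear width, and
any two binary projections of the product of the relations of~$\bS$
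compose to the full relation, then~$\bT$ is reflexive (so that every
instance maps to~$\bT$).
\end{quote}

\noindent
From it they derived that weak near unanimity (WNU) polymorphisms of
all large arities are necessary for bounded width, but not sufficient.
The necessary condition remains a working tool; see~\cite{NVZ26} for a
recent use.

The proof in~\cite{AD22} belongs to the tradition of Resolution lower
bounds for random instances~\cite{CS88,BCMM05,MS07}. It takes a random
hypergraph in which small sets of edges span many vertices. Its
central step shows that each such set of edges has linearly many
disjoint \emph{boundary sets}, which are groups of vertices to which
any solution of the rest can be extended. Boundary sets come in two
types, and they are counted through a three-way partition of the
edges. In all, the proof has eight lemmas, and its parameters must
meet seven simultaneous conditions.

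Later proofs reach more general conclusions, and also work with sets
of constraints. Ciardo and \v{Z}ivn\'y~\cite{CZ24} treat all
\emph{aperiodic} templates. They reuse the sparsity estimate
of~\cite{AD22} and count pendent edges and long chains of edges. Chan
and Ng~\cite{CN25} obtain linear lower bounds for random
\emph{null-constraining} CSPs through new notions of closure and
boundary. Conneryd, Ghannane and Pang~\cite{CGP26} simplify the lower
bound of~\cite{CN25} for a stronger algorithm, by combining a closure
from that paper with reduction modulo polynomial ideals.

The purpose of this paper is to show that the Main Theorem needs no
boundary sets and no closure. In a sparse set of constraints of large
arity, most variables occur only once. They obstruct nothing, but they
have to be counted and then removed in groups. We leave them out from
the start. For us a subinstance is a set~$Y$ of variables, and each
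constraint acts on~$Y$ through its projection. A constraint
with~$j \geq 1$ variables in~$Y$ is given \emph{weight}~$j-1$. The
proof then has three steps.
\begin{enumerate} \itemsep=0pt
\item In a random instance, every small set~$Y$ has total weight at
most~$\frac87|Y|$.
\item Let each constraint divide its weight equally among its
variables in~$Y$. If~$Y$ is a minimal obstruction to extending a
partial assignment, then each unassigned variable in it receives at
least~$\frac76$. So a minimal obstruction that is small is at
most~$49$ times as large as the assignment.
\item Hence the partial assignments without small obstructions pass
the consistency test.
\end{enumerate}

For graphs, the first two steps are essentially the argument by which
Erd\H{o}s~\cite{Erdos62} found graphs of large chromatic number whose
subgraphs up to linear size are all~$3$-colorable; see
also~\cite{BCMM05}. The third step is adapted from~\cite{AD22}. Our
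contribution is the observation that, with projected constraints and
this weight, the vertex-by-vertex argument for graphs works in every
arity.

Section~\ref{sec:main} states the theorem and derives its main
consequences. Section~\ref{sec:proof} contains the whole proof and
uses no outside result. Section~\ref{sec:aperiodic} extends it to
aperiodic templates.

\section{Preliminaries} \label{sec:prelims}

We keep the notation of~\cite{AD22}. In
particular,~$[n] = \{1,\ldots,n\}$, the~$i$-th entry of a tuple~$\bt$
is~$\bt(i)$, and the domain of a structure~$\bS$ is~$S$.

\paragraph{Structures and templates}
Signatures and structures are finite. We write~$\bI \to \bS$ if there
is a homomorphism from~$\bI$ to~$\bS$. A \emph{template} is a
pair~$(\bS,\bT)$ with~$\bS \to \bT$. The domain and the relations
of~$\bS$ are assumed to be non-empty.\footnote{Some such convention is
implicit in the Main Theorem, which fails if the only relation is
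unary and is empty in both structures. If~$S \neq \emptyset$ and the
total arity is at least two, then Condition~\eqref{eq:A} already makes
the relations non-empty.} A structure~$\bT$ is \emph{reflexive} if,
for some~$a \in T$, all its relations contain the constant
tuple~$(a,\ldots,a)$.

\paragraph{Projections}
Let~$R_1,\ldots,R_s$ be the relation symbols. The sum~$r$ of their
arities is the \emph{total arity}.
Let~$P = R_1^{\bS} \times \cdots \times R_s^{\bS} \subseteq S^r$, and
let~$\graph(\bS)$ be the set of the
relations~$\pr_{i,j} P = \{(\ba(i),\ba(j)) \mid \ba \in P\}$ for
distinct~$i,j \in [r]$. The composition~$U \circ V$ consists of the
pairs~$(a,c)$ such that~$(a,b) \in U$ and~$(b,c) \in V$ for some~$b$.
The hypothesis of the Main Theorem is
\begin{equation}
U \circ V = S^2 \quad \text{for all } U,V \in \graph(\bS).
\tag{A} \label{eq:A}
\end{equation}

\paragraph{Width}
A \emph{partial homomorphism} from~$\bI$ to~$\bS$ is a homomorphism
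from an induced substructure of~$\bI$ to~$\bS$. For a positive
integer~$k$, a \emph{$k$-strategy} is a non-empty family~$\strat$ of
partial homomorphisms that is closed under restrictions and has the
\emph{extension property}: if~$h \in \strat$ and~$|\dom(h)| < k$, then
for each~$x \in I$ some member of~$\strat$ extends~$h$
to~$\dom(h) \cup \{x\}$. If a~$k$-strategy exists we
write~$\bI \leq_k \bS$. The template~$(\bS,\bT)$ \emph{has
width}~$k(n)$ if~$\bI \leq_{k(|I|)} \bS$ implies~$\bI \to \bT$ for
all~$\bI$. It has \emph{sublinear width} if this holds for
some~$k(n) = o(n)$; this includes bounded width.

\paragraph{Polymorphisms}
An~$m$-ary \emph{polymorphism} of~$(\bS,\bT)$ is a homomorphism~$f$
from the direct power~$\bS^m$ to~$\bT$. It is a \emph{WNU} if, for
all~$x,y \in S$, the value~$f(x,\ldots,x,y,x,\ldots,x)$ does not
depend on the position of~$y$.

\section{Main result and applications} \label{sec:main}

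\subsection{The structural theorem}

\begin{theorem}[{\cite[Theorem~3]{AD22}}] \label{thm:main}
If a template~$(\bS,\bT)$ has sublinear width and~$\bS$
satisfies~\eqref{eq:A}, then~$\bT$ is reflexive.
\end{theorem}

As in~\cite{AD22}, what is actually proved is a linear lower bound.

\begin{theorem} \label{thm:linear}
Let~$\bS$ have total arity~$r \geq 2$ and satisfy~\eqref{eq:A}, and
let~$q$ be a positive integer. There are constants~$\epsilon,d > 0$
such that, for every~$n \geq 2qr$, some instance~$\bI$ with~$n$
elements and at most~$dn$ tuples in each relation satisfies:
\begin{enumerate} \itemsep=0pt
\item $\bI \not\to \bT$ for every non-reflexive~$\bT$ with at most~$q$
elements,
\item $\bI \leq_k \bS$ for every positive integer~$k \leq \epsilon n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If~$r \leq 1$, then~$\bS$ is reflexive because its relations are
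non-empty, and hence so is~$\bT$. If~$r \geq 2$ and the template has
width~$k(n) = o(n)$, apply Theorem~\ref{thm:linear} with~$q = |T|$ and
with~$n$ so large that~$k(n) \leq \epsilon n$. Item~2
gives~$\bI \to \bT$, so~$\bT$ is reflexive by Item~1.
\end{proof}

For example, the clique~$\bK_p$ satisfies~\eqref{eq:A}
when~$p \geq 3$, so~$(\bK_p,\bK_q)$ does not have sublinear width
for~$3 \leq p \leq q$. Theorem~\ref{thm:linear} is proved in
Section~\ref{sec:proof}, which does not depend on the rest of this
section.

\subsection{Algebraic consequences}

For completeness we also derive the result of~\cite{AD22} on
polymorphisms. The gadget below is the standard one from~\cite{BBKO},
written out for this case, and the counterexample is the one
in~\cite{AD22}.

\begin{corollary}[\cite{AD22}] \label{cor:wnu}
A template of sublinear width has a WNU polymorphism of each
arity~$m \geq 3$. The converse is false.
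\end{corollary}

\begin{proof}
Let~$(\bS,\bT)$ have width~$k(n) = o(n)$. Let~$\bW$ have
domain~$\{0,1\}$ and one relation~$R$, formed by the~$m$-tuples with
exactly one~$1$. Its binary projections all contain~$(0,0)$, $(0,1)$
and~$(1,0)$, so it satisfies~\eqref{eq:A}. Take~$\bI$ from
Theorem~\ref{thm:linear} for~$\bW$, for~$q = |T|^{|S|^2}$, and for
large~$n$. By Item~1, every~$q$-coloring of~$I$ makes some tuple
of~$R^{\bI}$ monochromatic. For~$\bt \in R^{\bI}$ and~$\ba \in S^m$
define the formal symbol
\[
\langle \bt,\ba \rangle =
\begin{cases}
x & \text{if } \ba = (x,\ldots,x), \\
(\bt(i),x,y) & \text{if $\ba$ has $y \neq x$ in position $i$ and $x$
elsewhere,} \\
(\bt,\ba) & \text{otherwise.}
\end{cases}
\]
This is unambiguous since~$m \geq 3$. Let~$\bJ$ have these symbols as
its elements, and the smallest relations that make every
map~$\ba \mapsto \langle \bt,\ba \rangle$ a homomorphism from~$\bS^m$.
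Put~$k = k(|J|)$. As~$|J| = O(n)$, we have~$k = o(n)$, so there is
an~$m(k+1)$-strategy~$\strat$ on~$\bI$ and~$\bW$.

We claim that~$\bJ \leq_k \bS$. Say that a symbol \emph{depends} on
the at most~$m$ elements of~$I$ written in it. An~$h \in \strat$ that
is defined on these elements gives the symbol a value. The value
of~$x$ is~$x$. The value of~$(v,x,y)$ is~$x$ if~$h(v) = 0$, and~$y$
otherwise. The value of~$(\bt,\ba)$ is~$\ba(i)$, where~$i$ is the
position with~$h(\bt(i)) = 1$. Consider all maps obtained in this way
on at most~$k$ symbols. They form a non-empty family closed under
restrictions. For each of them we may assume~$|\dom(h)| \leq mk$,
so~$h$ extends within~$\strat$ to any~$m$ more elements. This gives
the extension property. It also shows that the maps are partial
homomorphisms. Indeed, each tuple of~$\bJ$ comes from some~$\bt$, and
once~$h$ is extended to~$\bt$, the value of~$\langle \bt,\ba \rangle$
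is~$\ba(i)$ for a fixed~$i$ and all~$\ba$.

Hence there is a homomorphism~$g$ from~$\bJ$ to~$\bT$. Color
each~$v \in I$ that occurs in a tuple by the
function~$(x,y) \mapsto g(v,x,y)$ on pairs with~$x \neq y$, and color
the other elements with any of these colors. If~$\bt$ is
monochromatic, then~$\ba \mapsto g(\langle \bt,\ba \rangle)$ is a WNU
polymorphism.

For the converse, let~$\bS$ and~$\bT$ have domain~$\{0,1\}$. Let the
relation of~$\bS$ consist of the~$4$-tuples with exactly two~$1$'s,
and that of~$\bT$ of the non-constant~$4$-tuples. By
Theorem~\ref{thm:main}, this template does not have sublinear width.
The~$m$-ary majority function, with ties resolved by the first
argument, satisfies the WNU identities. Apply it to the columns of a
matrix whose~$m$ rows are tuples of~$\bS$. Half of the entries
are~$1$. So either all columns are tied and the result is the first
row, or both~$0$ and~$1$ win some column. In both cases the result is
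non-constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}} \label{sec:proof}

The proof has three parts, with one lemma each. The first produces a
hypergraph, the second bounds the size of minimal obstructions, and
the third builds the strategy.

\subsection{The random hypergraph}

By a \emph{hypergraph} we mean a list of \emph{edges}, each of which
is an~$r$-tuple of distinct \emph{vertices} from~$[n]$. Repeated edges
count separately. For an edge~$\bt$ and a set~$Y \subseteq [n]$, we
write~$\bt \cap Y$ for the set of entries of~$\bt$ that lie in~$Y$.
The \emph{weight} of~$Y$ is
\[
w(Y) = \sum_{\bt} \max\{|\bt \cap Y| - 1,\, 0\}.
\]
Fix the constants~$d = (2q)^r$, $c = e^{1+2^r}$
and~$\alpha = (3c)^{-7} d^{-8}$.

\begin{lemma} \label{lem:random}
For every~$n \geq 2qr$ there is a hypergraph with~$dn$ edges such that
\begin{enumerate} \itemsep=0pt
\item[(a)] every set of at least~$n/q$ vertices contains an edge,
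\item[(b)] $w(Y) \leq \frac87 |Y|$ for every set~$Y$ of at
most~$\alpha n$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the~$dn$ edges uniformly and independently. A random edge lies
inside a given set of at least~$n/q$ vertices with probability at
least~$((n/q - r)/n)^r \geq 1/d$. So~(a) fails with probability at
most~$2^n (1-1/d)^{dn} \leq (2/e)^n < 1/2$.

For~(b), fix a set~$Y$ of size~$y$ with~$1 \leq y \leq n/d$, and
put~$\lambda = n/(dy) \geq 1$. A random edge has exactly~$j$ vertices
in~$Y$ with probability at most~$\binom{r}{j}(y/n)^j$. By
independence,
\[
\mathbb{E}\bigl[\lambda^{w(Y)}\bigr]
\leq \Bigl(1 + \sum_{j=2}^r \binom{r}{j} \Bigl(\frac{y}{n}\Bigr)^j
\lambda^{j-1}\Bigr)^{dn}
\leq \Bigl(1 + \frac{2^r y}{dn}\Bigr)^{dn}
\leq e^{2^r y}.
\]
By Markov's inequality, for any~$\beta \geq 1$ the expected number of
sets~$Y$ of size~$y$ with~$w(Y) \geq \beta y$ is at most
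\begin{equation}
(en/y)^y \, e^{2^r y} \, \lambda^{-\beta y}
= \bigl(c\, d^{\beta} (y/n)^{\beta-1}\bigr)^y. \label{eq:count}
\end{equation}
For~$\beta = 8/7$ and~$y \leq \alpha n \leq n/d$ this is at
most~$3^{-y}$. So~(b) fails with probability at
most~$\sum_{y \geq 1} 3^{-y} = 1/2$, and some hypergraph has both
properties.
\end{proof}

Fix such a hypergraph. The instance~$\bI$ has domain~$[n]$. To define
its relations, cut each edge into consecutive blocks whose lengths are
the arities of~$R_1,\ldots,R_s$, and put the~$i$-th block
in~$R_i^{\bI}$. If~$|T| \leq q$, then by~(a) any homomorphism
from~$\bI$ to~$\bT$ is constant on some edge, and so~$\bT$ is
reflexive. This proves Item~1.

\subsection{Minimal obstructions}

A map~$g : Y \to S$ with~$Y \subseteq [n]$ \emph{satisfies} an
edge~$\bt$ if there is an~$\ba \in P$ such that~$\ba(i) = g(\bt(i))$
whenever~$\bt(i) \in Y$. It is a \emph{local solution on~$Y$} if it
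satisfies all edges, including those that lie only partly in~$Y$.
Local solutions are partial homomorphisms from~$\bI$ to~$\bS$, and
their restrictions are local solutions. By~\eqref{eq:A}, each
coordinate of~$P$ takes all values in~$S$. Thus an edge with at most
one vertex in~$Y$ is satisfied by every map on~$Y$. We call the other
edges \emph{active} in~$Y$.

Let~$h$ be a partial map from~$[n]$ to~$S$. A set~$Y$
\emph{blocks}~$h$ if no local solution on~$Y$ agrees with~$h$
on~$Y \cap \dom(h)$. The empty set blocks nothing.

\begin{lemma} \label{lem:obstruction}
If~$Y$ is an inclusion-minimal set that blocks~$h$,
and~$|Y| \leq \alpha n$, then~$|Y| \leq 49\,|\dom(h)|$.
\end{lemma}

\begin{proof}
Let each active edge with~$j$ vertices in~$Y$ give~$1 - 1/j$ to each
of them. The total that a vertex receives is its \emph{load}. The
loads add up to~$w(Y)$.

Suppose that some~$z \in Y \setminus \dom(h)$ has load less
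than~$7/6$. By minimality, some local solution~$g$
on~$Y \setminus \{z\}$ agrees with~$h$. We find a value for~$z$ that
satisfies the active edges through~$z$. This extends~$g$ to a local
solution on~$Y$ that agrees with~$h$, which is a contradiction. An
active edge gives~$1/2$ if~$j = 2$, and at least~$2/3$ otherwise.
Since~$1/2 + 2/3 = 7/6$, only two cases are possible.

\emph{Case 1: at most one active edge contains~$z$.} If there is none,
any value works. If there is one, take a tuple~$\ba \in P$ witnessing
that~$g$ satisfies it, and give~$z$ the corresponding entry of~$\ba$.

\emph{Case 2: exactly two active edges~$\bt,\bt'$ contain~$z$,
with~$\bt \cap Y = \{u,z\}$ and~$\bt' \cap Y = \{z,u'\}$.} We
allow~$u = u'$. Let~$U$ be the projection of~$P$ on the positions
of~$u,z$ in~$\bt$, and~$V$ its projection on the positions of~$z,u'$
in~$\bt'$. By~\eqref{eq:A} there is a~$b \in S$ with~$(g(u),b) \in U$
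and~$(b,g(u')) \in V$. Give~$z$ the value~$b$.

So every vertex of~$Y \setminus \dom(h)$ has load at least~$7/6$.
With~(b), this gives
\[
\tfrac76 \bigl(|Y| - |\dom(h)|\bigr) \leq w(Y) \leq \tfrac87 |Y|,
\]
which rearranges to~$|Y| \leq 49\,|\dom(h)|$.
\end{proof}

\subsection{The strategy}

The last lemma proves Item~2 with~$\epsilon = \alpha/(50|S|)$, and
completes the proof of Theorem~\ref{thm:linear}.

\begin{lemma} \label{lem:strategy}
If~$k \geq 1$ and~$50|S|k \leq \alpha n$, then~$\bI \leq_k \bS$.
\end{lemma}

\begin{proof}
Let~$\strat$ consist of the partial maps~$h$ with~$|\dom(h)| \leq k$
that are not blocked by any set of at most~$\alpha n$ vertices. This
family is closed under restrictions. A member~$h$ is not blocked
by~$\dom(h)$, so it is a local solution and hence a partial
homomorphism. The empty map is a member, since otherwise
Lemma~\ref{lem:obstruction} would make the empty set block it.

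Let~$h \in \strat$ with~$|\dom(h)| < k$, and let~$x \notin \dom(h)$.
For~$a \in S$, let~$h_a$ extend~$h$ by~$x \mapsto a$. Suppose that
no~$h_a$ is in~$\strat$. By Lemma~\ref{lem:obstruction}, each~$h_a$ is
blocked by a set~$Y_a$ of at most~$49k$ vertices. The
set~$Y = \{x\} \cup \bigcup_{a \in S} Y_a$ has at most~$50|S|k$
vertices, so some local solution~$g$ on~$Y$ agrees with~$h$.
For~$a = g(x)$, the restriction of~$g$ to~$Y_a$ is a local solution
that agrees with~$h_a$. This contradicts the choice of~$Y_a$.
\end{proof}

\section{Aperiodic templates} \label{sec:aperiodic}

\subsection{Longer compositions}

This section is not needed for Theorem~\ref{thm:main}. It shows that
the method stays short in the generality of~\cite{CZ24}. A
structure~$\bS$ of total arity~$r \geq 2$ is \emph{aperiodic} if there
is a~$\tau \geq 2$ such that~$U_1 \circ \cdots \circ U_\tau = S^2$ for
all~$U_1,\ldots,U_\tau \in \graph(\bS)$. Each coordinate of~$P$ then
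still takes all values in~$S$.

\begin{theorem}[\cite{CZ24}] \label{thm:aperiodic}
The conclusion of Theorem~\ref{thm:linear} holds for every
aperiodic~$\bS$ and all sufficiently large~$n$.
\end{theorem}

\begin{proof}
Put~$\beta = 1 + 1/(7\tau)$, $d = (4q)^r$
and~$\alpha = (3cd^\beta)^{-1/(\beta-1)}$, and choose~$dn$ random
edges. As in Lemma~\ref{lem:random}, with probability at
least~$1/2 - (2/e)^n$ every set of at least~$n/(2q)$ vertices contains
an edge, and~$w(Y) \leq \beta|Y|$ whenever~$|Y| \leq \alpha n$. Call a
set~$Z$ \emph{bad} if~$1 \leq |Z| < \tau$ and~$w(Z) \geq |Z|$.
By~\eqref{eq:count} with~$1$ in place of~$\beta$, the expected number
of bad sets is at most a constant~$M$. So with probability at
least~$3/4$ there are at most~$4M$ of them. Fix a hypergraph with all
these properties, and delete the edges that meet a bad set. Weights do
not increase, and no bad set remains. For large~$n$, property~(a) of
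Lemma~\ref{lem:random} holds. Define~$\bI$ as before.

It suffices to prove Lemma~\ref{lem:obstruction} with~$49\tau^2$ in
place of~$49$, since Lemma~\ref{lem:strategy} then holds
with~$50\tau^2$ in place of~$50$. Let~$Y$ and~$h$ be as in that lemma.
Case~1 is still impossible. Call a vertex of~$Y \setminus \dom(h)$
\emph{thin} if it is as in Case~2. Thin vertices have load~$1$, and
the other vertices of~$Y \setminus \dom(h)$ have load at least~$7/6$.

The sets~$\bt \cap Y$ of size two form a multigraph on~$Y$, in which
the thin vertices induce disjoint paths and cycles. As there are no
bad sets, each of these cycles has at least~$\tau$ vertices. Now, no
such cycle or path has~$\tau - 1$ consecutive vertices and two edges
leaving them. Otherwise, remove these vertices and take a local
solution on the rest of~$Y$ that agrees with~$h$. Aperiodicity extends
it along the~$\tau$ active edges through the removed vertices, so~$Y$
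does not block~$h$. Hence there are no cycles, and each path has at
most~$\tau - 2$ vertices.

Let~$\ell$ be the number of thin vertices, and~$L$ the total load of
the other vertices of~$Y$. The two edges that leave a path
contribute~$1$ to~$L$. Thus~$\ell \leq (\tau-2)L$,
and~$w(Y) = \ell + L \leq \tau L$. It follows that
\[
|Y| - |\dom(h)| \leq \ell + \frac{6L}{7} = w(Y) - \frac{L}{7}
\leq \Bigl(1 - \frac{1}{7\tau}\Bigr) w(Y)
\leq \Bigl(1 - \frac{1}{49\tau^2}\Bigr) |Y|,
\]
and so~$|Y| \leq 49\tau^2\,|\dom(h)|$.
\end{proof}

\subsection{Discussion}

The theorems above are not new, and neither is the plan of using a
sparse random hypergraph. The strategy in Lemma~\ref{lem:strategy} is
that of~\cite{AD22} with sets of vertices in place of sets of tuples.
The underlying idea, that minimal obstructions cannot have
intermediate size, is familiar from Resolution lower
bounds~\cite{BW01,BCMM05,MS07}. Cases~1 and~2 use~\eqref{eq:A} just as
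the two types of boundary sets in~\cite{AD22} do. Projecting
constraints onto sets of variables is customary in the theory of
relational width~\cite{Barto16}. Exponential moments and the
distribution of weight among vertices are standard techniques. In
Section~\ref{sec:aperiodic}, the use of long paths and the removal of
short cycles follow~\cite{CZ24}.

What is saved is the central counting step. With the weight~$w$, the
quantity that the random construction bounds from above is exactly the
sum of the loads, and a minimal obstruction bounds each load from
below. The passage from sparsity to many disjoint boundary sets
(Lemma~7 of~\cite{AD22}), or to many pendent edges and chains
(in~\cite{CZ24}), is therefore not needed. The same one-vertex
argument makes a separate proof that small subinstances are
satisfiable unnecessary. The constants~$7/6$ and~$8/7$ do not depend
on the template, so there is no system of parameters to solve.
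Finally, local solutions refer to the product relation~$P$ directly,
which avoids a preliminary reduction to one relation symbol.

We have not optimized~$\epsilon$; for fixed~$r$ and~$|S|$ the proof of
Theorem~\ref{thm:linear} gives~$\epsilon = \Omega(q^{-8r})$. We do not
revisit the separate results of~\cite{AD22} on the Sherali-Adams
hierarchy and on coloring with a growing number of colors.

\begin{thebibliography}{99}

\bibitem{AD22}
A.~Atserias and V.~Dalmau.
\newblock Promise constraint satisfaction and width.
\newblock In \emph{Proc.\ SODA}, 2022. Statement numbers refer to
arXiv:2107.05886.

\bibitem{Barto16}
L.~Barto.
\newblock The collapse of the bounded width hierarchy.
\newblock \emph{J. Logic Comput.}, 26(3), 2016.

\bibitem{BBKO}
L.~Barto, J.~Bul\'{\i}n, A.~Krokhin, and J.~Opr\v{s}al.
\newblock Algebraic approach to promise constraint satisfaction.
\newblock \emph{J. ACM}, 68(4), 2021.

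\bibitem{BK14}
L.~Barto and M.~Kozik.
\newblock Constraint satisfaction problems solvable by local
consistency methods.
\newblock \emph{J. ACM}, 61(1), 2014.

\bibitem{BCMM05}
P.~Beame, J.~Culberson, D.~Mitchell, and C.~Moore.
\newblock The resolution complexity of random graph $k$-colorability.
\newblock \emph{Discrete Appl. Math.}, 153, 2005.

\bibitem{BW01}
E.~Ben-Sasson and A.~Wigderson.
\newblock Short proofs are narrow---resolution made simple.
\newblock \emph{J. ACM}, 48(2), 2001.

\bibitem{BG18}
J.~Brakensiek and V.~Guruswami.
\newblock Promise constraint satisfaction: structure theory and a
symmetric Boolean dichotomy.
\newblock In \emph{Proc.\ SODA}, 2018.

\bibitem{CN25}
S.~O. Chan and H.~T. Ng.
\newblock How random CSPs fool hierarchies: II.
\newblock In \emph{Proc.\ STOC}, 2025. ECCC TR25-026.

\bibitem{CS88}
V.~Chv\'atal and E.~Szemer\'edi.
\newblock Many hard examples for resolution.
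\newblock \emph{J. ACM}, 35(4), 1988.

\bibitem{CZ24}
L.~Ciardo and S.~\v{Z}ivn\'y.
\newblock The periodic structure of local consistency.
\newblock arXiv:2406.19685, 2024.

\bibitem{CGP26}
J.~Conneryd, Y.~Ghannane, and S.~Pang.
\newblock Lower bounds for CSP hierarchies through ideal reduction.
\newblock In \emph{Proc.\ SODA}, 2026. arXiv:2511.17272.

\bibitem{Erdos62}
P.~Erd\H{o}s.
\newblock On circuits and subgraphs of chromatic graphs.
\newblock \emph{Mathematika}, 9, 1962.

\bibitem{FV98}
T.~Feder and M.~Y. Vardi.
\newblock The computational structure of monotone monadic SNP and
constraint satisfaction: a study through Datalog and group theory.
\newblock \emph{SIAM J. Comput.}, 28(1), 1998.

\bibitem{MS07}
M.~Molloy and M.~R. Salavatipour.
\newblock The resolution complexity of random constraint satisfaction
problems.
\newblock \emph{SIAM J. Comput.}, 37(3), 2007.

\bibitem{NVZ26}
T.-V. Nakajima, Z.~Verwimp, and S.~\v{Z}ivn\'y.
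\newblock Abelian embeddings make useful promises: approximation of
detrivialised equations.
\newblock arXiv:2611.04569, 2026.

\end{thebibliography}

\end{document}
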